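\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\DeclareMathOperator{\sep}{Sep}
\DeclareMathOperator{\spn}{Span}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\actson}{\curvearrowright}
\newcommand{\htop}{h^{\mathrm{tp}}_{\mathrm{nv}}}
\newcommand{\hsof}{h^{\mathrm{tp}}_{\Sigma}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Naive entropy bounds sofic entropy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burton proved that a topological action of a sofic group with zero naive
entropy has sofic entropy at most zero. We give a short, self-contained proof
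of this theorem, in the form that topological sofic entropy never exceeds naive
topological entropy. We replace each approximately equivariant map by a product
probability density and estimate the integral of the maximum of these
densities. Separation bounds it from below and H\"older's inequality bounds it
from above. The proof uses no tiling, no counting of exceptional sets, no
invariant measures and no combinatorial independence.
\end{abstract}

\section{Introduction.}

Topological entropy can be extended beyond amenable groups in more than one
way. Sofic entropy, introduced for measurable systems by Bowen \cite{Bow10} and
for topological systems by Kerr and Li \cite{KL11}, counts approximately
equivariant maps from finite models of the group into the phase space. Naive
entropy, suggested by Bowen (see \cite{Bow20}) and developed for topological
systems by Burton \cite{Bur17}, counts partial orbits over a finite subset of
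the group and takes an infimum over all such subsets. The main theorem of
\cite{Bur17} settles the topological case of a conjecture of Bowen: if the
naive entropy $\htop$ vanishes, then the sofic entropy $\hsof$ is nonpositive.
In Section \ref{sec4} we give a new proof, which yields the following
statement.

\begin{theorem}\label{thm1}
For every topological system $\Gamma \actson X$ and every sofic approximation
$\Sigma$ to $\Gamma$,
\[ \hsof(\Gamma \actson X) \leq \htop(\Gamma \actson X). \]
In particular, $\htop(\Gamma \actson X) = 0$ implies
$\hsof(\Gamma \actson X) \leq 0$.
\end{theorem}

What is new here is the proof. The inequality itself can be assembled from
known results. For nonamenable $\Gamma$ it follows from Burton's theorem,
because $\htop$ is then $0$ or $\infty$. For amenable $\Gamma$ both sides equal
the classical entropy, by \cite{KL13a} and \cite[Theorem 6.8]{DFR16}. Our
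argument does not distinguish the two cases.

Burton's proof, which builds on \cite[Lemma 5.1]{KL13a}, starts from a finite
set $F \subseteq \Gamma$ and tiles most of the sofic model by disjoint pieces
of translates of $F$. It also counts the possible sets on which a map fails to
be equivariant, and passes to a family of maps for which this set is the same.
Liang and Yan \cite{LY24} use the same tiling for mean dimension. We instead
use all translates of $F$ at once, each with weight $1/|F|$.

This weighting is the idea of Shearer's inequality. Downarowicz, Frej and
Romagnoli \cite[Section 6]{DFR16} applied it to subshifts over amenable groups,
through the projection inequality of Bollob\'as and Thomason \cite{BT95}. They
also showed that Shearer's inequality fails for open covers with overlapping
members, and they treated general phase spaces by the variational principle. We
get around this failure by replacing a point of $X$ with a probability density
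on a finite net, whose logarithm is Lipschitz in the point. The same device
absorbs the failure of equivariance: an average error $\delta$ over $n$
coordinates changes the product density by a factor $e^{O(\delta n)}$, wherever
the errors occur. The theorem then comes from a single estimate,
\eqref{eq:main} below.

\subsection{Notational preliminaries.}

We follow the conventions of \cite{Bur17}. The group $\Gamma$ is countable, and
$F$ always denotes a nonempty finite subset of $\Gamma$. A topological system
$\Gamma \actson X$ is an action by homeomorphisms of a nonempty compact
metrizable space, on which we fix a compatible metric $d$. We put
$[n] = \{1,\ldots,n\}$. For a map $\sigma: \Gamma \to \Sym(n)$ we abbreviate
$\sigma(\gamma)(m)$ to $\gamma^\sigma m$. The symbol $\E$ denotes the average
of a function over a finite set.

In a metric space $(S,\rho)$, a subset is $\epsilon$-separated if its distinct
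points are at distance at least $\epsilon$, and $\epsilon$-spanning if every
point of $S$ is at distance at most $\epsilon$ from one of its points. The
largest size of a set of the first kind is $\sep(S,\epsilon,\rho)$, and the
smallest size of a set of the second kind is $\spn(S,\epsilon,\rho)$.

\subsection{Acknowledgments.}

The ingredients of the proof come from elsewhere. Lemma \ref{lem:holder} is a
special case of Finner's inequality \cite{Fin92}, and its proof is the standard
induction, used also in \cite{BT95} and \cite[Lemma 6.1]{DFR16}. The density
\eqref{eq:p} is the exponential mechanism of McSherry and Talwar \cite{MT07},
and Lemma \ref{lem:p} records its usual properties. The integral of a maximum
of densities is the Shtarkov sum of universal coding \cite{Sht87}. Our lower
bound for it is a packing argument of the kind used in \cite{HT10}.

\subsection{Additional note.}

We know of two other routes to Burton's theorem. Li and Rong \cite{LR21}
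observe that it follows from the theory of independence tuples in
\cite[Propositions 4.6 and 4.16]{KL13b}, which rests on combinatorial lemmas of
Sauer--Shelah type. As explained in \cite{Bur17}, it also follows from its
measurable counterpart, together with the sofic variational principle and a
comparison of the two naive entropies. For the measurable counterpart see
Seward \cite[Theorem 1.5]{Sew16}, who credits the sofic case independently to
Ab\'ert, Austin, Bowen and Weiss. None of these results is used below.

\section{Naive entropy.}

For a finite open cover $\mathscr{U}$ of $X$, let $N(\mathscr{U})$ be the least
size of a subcover, and let $\mathscr{U}^F$ be the cover by the sets
$\bigcap_{\gamma \in F} \gamma U_\gamma$ with $U_\gamma \in \mathscr{U}$.

\begin{definition}
The \textbf{naive topological entropy} of $\Gamma \actson X$ is
\[ \htop(\Gamma \actson X)
   = \sup_{\mathscr{U}} \inf_F \frac{1}{|F|} \log N\left(\mathscr{U}^F\right), \]
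where $\mathscr{U}$ runs over the finite open covers of $X$.
\end{definition}

Put $d_F(x,x') = \max_{\gamma \in F} d(\gamma x,\gamma x')$. If the members of
$\mathscr{U}$ have diameter at most $\delta$, then those of
$\mathscr{U}^{F^{-1}}$ have $d_F$-diameter at most $\delta$. Choosing a point
in each member of a smallest subcover gives
$\spn(X,\delta,d_F) \leq N(\mathscr{U}^{F^{-1}})$. Since $|F^{-1}| = |F|$, it
follows that for every $\delta > 0$,
\begin{equation}\label{eq:naive}
\inf_F \frac{1}{|F|} \log \spn(X,\delta,d_F) \leq \htop(\Gamma \actson X).
\end{equation}

\section{Sofic groups and sofic entropy.}

\subsection{Sofic groups.}

\begin{definition}
A \textbf{sofic approximation} to $\Gamma$ is a sequence $\Sigma$ of maps
$\sigma_i: \Gamma \to \Sym(n_i)$, with $n_i \to \infty$, such that for all
$\gamma_1,\gamma_2 \in \Gamma$:
\begin{description}
\item[(1)] $(\gamma_1\gamma_2)^{\sigma_i} m
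  = \gamma_1^{\sigma_i}\gamma_2^{\sigma_i} m$ for all but $o(n_i)$ points
  $m \in [n_i]$;
\item[(2)] if $\gamma_1 \neq \gamma_2$, then
  $\gamma_1^{\sigma_i} m \neq \gamma_2^{\sigma_i} m$ for all but $o(n_i)$
  points $m \in [n_i]$.
\end{description}
A group which has a sofic approximation is called \textbf{sofic}.
\end{definition}

Only condition (2) will be needed.

\subsection{Topological sofic entropy.}

For $\phi,\psi: [n] \to X$ put
\[ d^2(\phi,\psi)
   = \Bigl( \frac{1}{n}\sum_{m=1}^n d(\phi(m),\psi(m))^2 \Bigr)^{1/2},
   \qquad
   d^\infty(\phi,\psi) = \max_{m \in [n]} d(\phi(m),\psi(m)). \]
Given $\sigma: \Gamma \to \Sym(n)$, the set $\Map(\sigma,F,\delta)$ consists of
those $\phi: [n] \to X$ for which
$d^2(\phi \circ \gamma^\sigma, \gamma \circ \phi) \leq \delta$ whenever
$\gamma \in F$.

\begin{definition}
With the convention $\log 0 = -\infty$, let
\[ \hsof(\epsilon) = \inf_F \inf_{\delta > 0} \limsup_{i \to \infty}
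   \frac{1}{n_i} \log \sep(\Map(\sigma_i,F,\delta),\epsilon,d^\infty). \]
The \textbf{topological sofic entropy} of the system is
$\hsof(\Gamma \actson X) = \sup_{\epsilon > 0} \hsof(\epsilon)$.
\end{definition}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

\subsection{Choosing a density}

Fix $\epsilon > 0$ and a finite $\epsilon/4$-spanning set $Z \subseteq X$, and
let $k = |Z|$. Take any $\lambda > 0$ so large that
$\eta = k e^{-\lambda\epsilon/4}$ is less than $1$. For $x \in X$ and $z \in Z$
define
\begin{equation}\label{eq:p}
p(x,z) = \frac{e^{-\lambda d(x,z)}}{\E_{z' \in Z}\, e^{-\lambda d(x,z')}}.
\end{equation}
Thus $\E_{z \in Z}\, p(x,z) = 1$, and in particular $0 < p \leq k$.

\begin{lemma}\label{lem:p}
For all $x,x' \in X$ and $z \in Z$:
\begin{description}
\item[(1)] if $d(x,z) \geq \epsilon/2$, then $p(x,z) \leq \eta$;
\item[(2)] $p(x,z) \leq e^{2\lambda d(x,x')}\, p(x',z)$.
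\end{description}
\end{lemma}

\begin{proof}
In (1), the numerator of \eqref{eq:p} is at most $e^{-\lambda\epsilon/2}$, and
the denominator is at least $k^{-1}e^{-\lambda\epsilon/4}$ because $Z$ is
$\epsilon/4$-spanning. For (2), the triangle inequality shows that replacing
$x$ by $x'$ changes each of the numerator and the denominator by a factor of at
most $e^{\lambda d(x,x')}$.
\end{proof}

To a map $\phi: [n] \to X$ we attach the product density
\[ p_\phi(w) = \prod_{m=1}^n p(\phi(m),w_m), \qquad w \in Z^n. \]

\subsection{A lower bound from separation}

Take any $F$, any $\delta > 0$ and any $\sigma: \Gamma \to \Sym(n)$. Let $D$ be
a nonempty subset of $\Map(\sigma,F,\delta)$ which is $\epsilon$-separated for
$d^\infty$. It is finite by compactness. The sets
\[ A_\phi = \{ w \in Z^n : d(\phi(m),w_m) < \epsilon/2 \text{ for all } m \},
   \qquad \phi \in D, \]
are pairwise disjoint. Applying Lemma \ref{lem:p}(1) in each coordinate gives
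$\E[p_\phi \mathbf{1}_{A_\phi}] \geq (1-\eta)^n$. Therefore
\begin{equation}\label{eq:lower}
\E \max_{\phi \in D} p_\phi
\;\geq\; \sum_{\phi \in D} \E[p_\phi \mathbf{1}_{A_\phi}]
\;\geq\; |D|\,(1-\eta)^n.
\end{equation}

\subsection{An upper bound from partial orbits}

\begin{lemma}\label{lem:holder}
Let $s$ be a positive integer and let $f_1,\ldots,f_n: Z^n \to [0,\infty)$.
Suppose that for each $j$, at most $s$ of these functions depend on the
coordinate $w_j$. Then
\[ \E \prod_{m=1}^n f_m^{1/s} \leq \prod_{m=1}^n (\E f_m)^{1/s}. \]
\end{lemma}

\begin{proof}
Let $\E_j$ denote averaging over $w_j$ alone. The factors which do not depend
on $w_j$ are unchanged by $\E_j$ and can be taken outside it. At most $s$
factors remain. Adding factors equal to $1$ if necessary and applying
H\"older's inequality with $s$ equal exponents, we get
\[ \E_j \prod_m f_m^{1/s} \leq \prod_m (\E_j f_m)^{1/s}. \]
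The functions $\E_j f_m$ again satisfy the hypothesis, so we may apply this for
$j = 1,\ldots,n$ in turn.
\end{proof}

Let $s = |F|$, and let $Y$ be a smallest $\delta$-spanning subset of $(X,d_F)$.
For $m \in [n]$ put
\[ f_m(w) = \sum_{y \in Y} \prod_{\gamma \in F}
   p(\gamma y, w_{\gamma^\sigma m}). \]

Given $\phi \in D$, choose $y_1,\ldots,y_n \in Y$ with
$d_F(\phi(m),y_m) \leq \delta$. For each $\gamma \in F$, the triangle and
Cauchy--Schwarz inequalities give
\[ \sum_{m=1}^n d\bigl(\phi(\gamma^\sigma m),\gamma y_m\bigr)
   \leq n\, d^2(\phi \circ \gamma^\sigma,\gamma \circ \phi) + \delta n
   \leq 2\delta n. \]
Since $\gamma^\sigma$ is a permutation of $[n]$, Lemma \ref{lem:p}(2) now gives
\[ p_\phi(w)
   = \prod_{m=1}^n p\bigl(\phi(\gamma^\sigma m),w_{\gamma^\sigma m}\bigr)
   \leq e^{4\lambda\delta n} \prod_{m=1}^n p(\gamma y_m,w_{\gamma^\sigma m}). \]
Take the geometric mean of these inequalities over $\gamma \in F$. As
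$\prod_{\gamma \in F} p(\gamma y_m,w_{\gamma^\sigma m})$ is one of the terms of
$f_m(w)$, we obtain a bound which does not involve $\phi$:
\begin{equation}\label{eq:upper}
\max_{\phi \in D} p_\phi \leq e^{4\lambda\delta n} \prod_{m=1}^n f_m^{1/s}.
\end{equation}

The function $f_m$ can depend on $w_j$ only if $m = (\gamma^\sigma)^{-1} j$ for
some $\gamma \in F$. This leaves at most $s$ values of $m$, so Lemma
\ref{lem:holder} applies. If the $s$ points $\gamma^\sigma m$ with
$\gamma \in F$ are distinct, then each term of $f_m$ is a product of functions
of mean $1$ in different coordinates, and so $\E f_m = |Y|$. Let $b(\sigma,F)$
be the number of other points $m$. For these, $p \leq k$ gives
$\E f_m \leq k^s |Y|$. Combining \eqref{eq:lower}, \eqref{eq:upper} and Lemma
\ref{lem:holder}, we arrive at
\begin{equation}\label{eq:main}
|D|\,(1-\eta)^n
\leq e^{4\lambda\delta n}\, \spn(X,\delta,d_F)^{n/|F|}\, k^{b(\sigma,F)}.
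\end{equation}

\subsection{Conclusion}

The estimate \eqref{eq:main} holds trivially for empty $D$ as well. Apply it
with $\sigma = \sigma_i$ and $D$ as large as possible. Condition (2) in the
definition of a sofic approximation gives $b(\sigma_i,F) = o(n_i)$. Hence for
every $F$ and every $\delta > 0$,
\[ \hsof(\epsilon) \leq \frac{1}{|F|} \log \spn(X,\delta,d_F)
   + 4\lambda\delta - \log\bigl(1 - k e^{-\lambda\epsilon/4}\bigr). \]
Taking the infimum over $F$ and using \eqref{eq:naive}, we find
\[ \hsof(\epsilon) \leq \htop(\Gamma \actson X)
   + 4\lambda\delta - \log\bigl(1 - k e^{-\lambda\epsilon/4}\bigr). \]
The number $k$ depends on neither $\delta$ nor $\lambda$. Letting
$\delta \to 0$ and then $\lambda \to \infty$ gives
$\hsof(\epsilon) \leq \htop(\Gamma \actson X)$. Since $\epsilon$ was arbitrary,
Theorem \ref{thm1} follows. \qed

\end{document}
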